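\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\begin{center}
\textbf{\Large Bound states of a quantum waveguide bounded by an Archimedean spiral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Dirichlet Laplacian in the plane cut along an Archimedean spiral, and the same operator with an initial arc of the spiral removed to form a cavity. For the complete spiral we prove that there are no eigenvalues and establish an explicit Hardy inequality at the bottom of the spectrum. For a cavity of any size we prove that all eigenvalues are simple. This confirms two conjectures of Exner and Tater. We also characterize the size of the cavity at which the first bound state appears, and show that the binding energy grows as the power $4/3$ of the excess over this size.
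\end{abstract}

\section*{Introduction}

A planar Dirichlet strip of constant width which is bent and asymptotically straight has a bound state below its essential spectrum, see \cite{ES}, \cite{GJ}, \cite{DE}. Concentric walls bind even more strongly. Radially periodic Schr\"odinger operators in the plane have infinitely many eigenvalues below the essential spectrum \cite{S}, and so do operators with interactions on equidistant circles \cite{EF}. Far from its centre, an Archimedean spiral is locally almost indistinguishable from such a family of circles.

Waveguides bounded by spirals were introduced by Exner and Tater \cite{ET}. For the Archimedean spiral they found the essential spectrum and gave a Mourre-type argument for its absolute continuity between the transverse thresholds. They observed that the attraction caused by the curvature is cancelled, to leading order, by the variation of the width, and that there are at most finitely many bound states. Their further assertion that there are none rests on numerical evidence \cite[Sections 2 and 3]{ET}. They also removed an initial arc of the spiral and proved that a large enough cavity binds. They conjectured that the discrete spectrum is then simple, see the footnote to the proposition in \cite[Section 3]{ET}. The later work \cite{BE} concerns spirals with shrinking coils. To our knowledge, both conjectures have remained open.

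In this paper we prove both of them in a stronger form. For the complete spiral we obtain a Hardy inequality with a weight that is sharp at infinity, and we exclude eigenvalues on the whole real line. For the spiral with a cavity we prove the simplicity of all eigenvalues, including any that may be embedded in the essential spectrum. We then describe how the first eigenvalue leaves the threshold.

The first tool is an explicit positive solution at the threshold energy. The second is a multiplier identity for the vector field $\partial_r+\partial_\theta$, which is tangent to the spiral. This field is the sum of Morawetz's radial multiplier \cite{M} and the generator of rotations, and we use it through a monotone flux, in the manner of Kato \cite{K1}. The Poincar\'e inequality on circles, which gives the flux its monotonicity, already appears in \cite{ET}. At the end of the spiral we use three devices that Borisov \cite{B} applied at the edges of a window between two strips. They are a square root change of variable (which goes back to \cite{I}), the evaluation of the contribution of the edge to a multiplier identity, and a diffeomorphism freezing the moving edge.

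\section{Setting of the problem and main results}

Let $(r,\theta)$ be polar coordinates in the plane and $B_R:=\{r<R\}$. For $\beta\geqslant0$ we put
\begin{equation*}
S_\beta:=\{(t\cos t,t\sin t):\ t\geqslant\beta\},\qquad
\Omega_\beta:=\mathbb{R}^2\setminus S_\beta .
\end{equation*}
The domain $\Omega_\beta$ is connected and increases with $\beta$. It contains the disc $B_\beta$, which we call the cavity. The point of $S_\beta$ with $t=\beta$ is called the tip. A dilation reduces the spiral $r=a\theta$ to this one and multiplies the spectrum by $a^2$.

We study the Dirichlet Laplacian $H_\beta$ in $L^2(\Omega_\beta)$. Its form domain $H_0^1(\Omega_\beta)$ is regarded as a subspace of $H^1(\mathbb{R}^2)$. According to \cite[Sections 2 and 3]{ET}, the essential spectrum of $H_\beta$ is $[1/4,+\infty)$ for all $\beta\geqslant0$. We write
\begin{equation*}
q_\lambda[u]:=\int\big(|\nabla u|^2-\lambda|u|^2\big)\,dx,\qquad q:=q_{1/4}.
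\end{equation*}
We define $p\in[0,2\pi)$ by $p\equiv\theta-r \pmod{2\pi}$. In the coordinates $(r,p)$ the domain $\Omega_0$ is the half-strip $r>0$, $0<p<2\pi$, and $dx=r\,dr\,dp$. We set
\begin{equation*}
\psi:=r^{-1/2}\sin\frac p2,\qquad h:=\frac{9(1+r^2)}{4r^2(3+r^2)^2}.
\end{equation*}

By a \emph{solution} of the problem
\begin{equation}\label{1.1}
-\Delta u=\lambda u\quad\text{in }\Omega_\beta,\qquad u=0\quad\text{on }S_\beta,
\end{equation}
we mean a function satisfying the equation and such that $\zeta u\in H_0^1(\Omega_\beta)$ for all $\zeta\in C_0^\infty(\mathbb{R}^2)$. Away from the tip, a solution is smooth up to either side of $S_\beta$. Let $(\rho,\vartheta)$ be polar coordinates centred at the tip, with $\vartheta=0$ on the half-line tangent to $S_\beta$. For $\beta>0$ we shall see in Lemma~\ref{lm3.2} that
\begin{equation}\label{1.2}
u=\alpha(u)\,\rho^{1/2}\sin\frac\vartheta2+O(\rho),\qquad\rho\to0,
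\end{equation}
where $\alpha$ is a linear functional on the solutions.

We now state the results.

\begin{theorem}\label{th1}
The complete spiral has the following properties.
\begin{enumerate}
\item Every $u\in H_0^1(\Omega_0)$ satisfies
\begin{equation}\label{1.3}
\int|\nabla u|^2\,dx-\frac14\int|u|^2\,dx\geqslant\int h|u|^2\,dx.
\end{equation}
In particular, the discrete spectrum of $H_0$ is empty.
\item The operator $H_0$ has no eigenvalues.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let $\beta>0$.
\begin{enumerate}
\item Every eigenvalue of $H_\beta$ is simple, and $\alpha(u)\neq0$ for every eigenfunction $u$.
\item The discrete spectrum of $H_\beta$ is finite. Each discrete eigenvalue is real analytic in $\beta$, and its normalized eigenfunction $u$ satisfies
\begin{equation}\label{1.4}
\frac{d\lambda}{d\beta}=-\frac\pi2\sqrt{1+\beta^2}\,|\alpha(u)|^2<0.
\end{equation}
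\item There is $\beta_1>0$ such that the discrete spectrum of $H_\beta$ is empty if and only if $\beta\leqslant\beta_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
The critical size $\beta_1$ has the following properties.
\begin{enumerate}
\item A number $\beta>0$ equals $\beta_1$ if and only if problem \eqref{1.1} with $\lambda=1/4$ has a positive solution $\phi$ such that $\phi/\psi\to1$ uniformly as $r\to\infty$. This solution is unique, and $\alpha(\phi)>0$.
\item As $\beta\to\beta_1+0$, the lowest eigenvalue of $H_\beta$ satisfies
\begin{gather}
\lambda_1(\beta)=\frac14-\mu^{4/3}(\beta-\beta_1)^{4/3}\big(1+o(1)\big),\label{1.5}\\
\mu:=\frac{\Gamma(3/4)}{\Gamma(1/4)}\sqrt{1+\beta_1^2}\;\alpha(\phi)^2.\nonumber
\end{gather}
\end{enumerate}
\end{theorem}

\begin{remark}
At infinity $h\sim\frac94r^{-4}$, and the constant $9/4$ cannot be increased. To see this, take $u=\psi W(r+p)$ with $W\in C_0^\infty(T,\infty)$. By Lemma~\ref{lm2.1} below, $q[u]$ and $\int r^{-4}|u|^2dx$ equal $\pi\int t^{-2}|W'|^2dt$ and $\pi\int t^{-4}|W|^2dt$ up to factors $1+O(T^{-1})$. The infimum of the ratio of the last two integrals is $9/4$ for every $T$.
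\end{remark}

We add some comments on these results. The first items of Theorems~\ref{th1} and~\ref{th2} contain the two conjectures of \cite{ET}. The second item of Theorem~\ref{th1} covers the transverse thresholds as well, and its proof is independent of the Mourre argument in \cite{ET}. Theorem~\ref{th2} shows that the eigenvalue curves never cross. The numerical value of $\beta_1$ found in \cite{ET} is about $1.43$. We prove only that it is positive and finite, and we do not decide whether embedded eigenvalues occur for some $\beta>0$.

For straight strips coupled by a window, an emerging eigenvalue depends quadratically on the excess length of the window \cite{B}. The different exponent in \eqref{1.5} reflects the fact that $\phi$ decays like the power $-1/4$ of the arc length along the spiral.

The paper is arranged as follows. Section~2 contains the Hardy inequality and the bounds on the discrete spectrum that follow from it. In Section~3 we study the flux along the spiral and complete the proofs of Theorems~\ref{th1} and~\ref{th2}. Theorem~\ref{th3} is proved in Section~4.

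\section{Hardy inequality and bounds on the discrete spectrum}

In this section we prove Item~1 of Theorem~\ref{th1}, the finiteness of the discrete spectrum, and Item~3 of Theorem~\ref{th2}. We start with the classical ground state representation.

\begin{lemma}\label{lm2.1}
Let $\varphi>0$ satisfy $-\Delta\varphi=\frac14\varphi$ in $\Omega_\beta$. Then
\begin{equation}\label{2.1}
q[u]=\int\varphi^2\,|\nabla(u/\varphi)|^2\,dx,\qquad u\in H_0^1(\Omega_\beta).
\end{equation}
For $\beta=0$ one can take $\varphi=\psi$.
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(\Omega_\beta)$ the identity follows by integration by parts. If such functions $u_n$ converge to $u$ in $H^1$, then $\varphi\nabla(u_n/\varphi)$ is a Cauchy sequence in $L^2$. It converges to $\varphi\nabla(u/\varphi)$ on compact subsets of $\Omega_\beta$, and this gives \eqref{2.1} in general.

In polar coordinates,
\begin{equation}\label{2.2}
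\Delta(r^{-1/2}f)=r^{-1/2}\Big(f_{rr}+r^{-2}\big(f_{\theta\theta}+\tfrac14f\big)\Big).
\end{equation}
The function $f=\sin\frac{\theta-r}2$ satisfies $f_{rr}=f_{\theta\theta}=-\frac14f$. Hence $-\Delta\psi=\frac14\psi$, and $\psi>0$ in $\Omega_0$.
\end{proof}

Let $X:=\partial_r+\partial_\theta$. This field is tangent to the spiral, has length $\sqrt{1+r^2}$, and becomes $\partial_r$ in the coordinates $(r,p)$. With a function $u$ we always associate
\begin{equation*}
v(r,p):=r^{1/2}u .
\end{equation*}
Derivatives of $v$ are taken in the coordinates $(r,p)$.

\begin{proof}[Proof of Item 1 of Theorem~\ref{th1}]
It suffices to consider $u\in C_0^\infty(\Omega_0)$. We have $u/\psi=v/\sin\frac p2$. By Lemma~\ref{lm2.1},
\begin{equation*}
q[u]\geqslant\int\psi^2\,\frac{|X(u/\psi)|^2}{1+r^2}\,dx
=\int_0^{2\pi}\!\!\int_0^\infty\frac{|v_r|^2}{1+r^2}\,dr\,dp .
\end{equation*}
In the inner integral we pass to the variable $y=r+r^3/3$ and apply the one-dimensional Hardy inequality:
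\begin{equation*}
\int_0^\infty\frac{|v_r|^2}{1+r^2}\,dr=\int_0^\infty|v_y|^2\,dy
\geqslant\int_0^\infty\frac{|v|^2}{4y^2}\,dy=\int_0^\infty h|v|^2\,dr .
\end{equation*}
Integration over $p$ gives \eqref{1.3}.
\end{proof}

\begin{lemma}\label{lm2.2}
For every $R>0$ there are constants $K$ and $C_L$, $L>0$, such that for all $\beta\leqslant R$ and $u\in H_0^1(\Omega_\beta)$,
\begin{equation}\label{2.3}
\|u\|^2_{H^1(B_L)}\leqslant C_L\Big(q[u]+K\|u\|^2_{L^2(B_{R+1})}\Big).
\end{equation}
The discrete spectrum of $H_\beta$ is finite.
\end{lemma}

\begin{proof}
Let first $f\in H_0^1(\Omega_0)$, and let $\zeta\in C_0^\infty(\mathbb{R}^2)$, $0\leqslant\zeta\leqslant1$, be equal to one on $B_L$. By \eqref{2.1},
\begin{equation*}
q[\zeta f]\leqslant2q[f]+2\int|\nabla\zeta|^2|f|^2\,dx.
\end{equation*}
Together with \eqref{1.3}, this gives $\|f\|^2_{H^1(B_L)}\leqslant C_L\,q[f]$.

Now choose smooth radial functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ is supported in $B_{R+1}$ and $\chi_2$ vanishes on $B_R$. Then $\chi_2u\in H_0^1(\Omega_0)$, and
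\begin{equation}\label{2.4}
q[u]=q[\chi_1u]+q[\chi_2u]-\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|u|^2\,dx.
\end{equation}
For large $K$ the bracket in \eqref{2.3} is therefore at least $\|\chi_1u\|^2_{H^1}+q[\chi_2u]$. Since $u=\chi_1(\chi_1u)+\chi_2(\chi_2u)$, we obtain \eqref{2.3}.

Consider a subspace on which $q$ is negative definite. By \eqref{2.3}, restriction to $B_{R+1}$ is injective on it, and its elements satisfy $\|u\|_{H^1(B_{R+1})}\leqslant C\|u\|_{L^2(B_{R+1})}$. By Rellich's theorem the dimension of such a subspace is bounded.
\end{proof}

\begin{proof}[Proof of Item 3 of Theorem~\ref{th2}]
The discrete spectrum is empty exactly when $q\geqslant0$ on $H_0^1(\Omega_\beta)$. The values of $\beta$ with this property form an interval containing zero, because $\Omega_\beta$ increases. The interval is closed, since a function in $C_0^\infty(\Omega_\beta)$ also belongs to $C_0^\infty(\Omega_{\beta'})$ for $\beta'$ close to $\beta$. It is bounded because $B_\beta\subset\Omega_\beta$. It remains to show that it contains a positive number.

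Let $0<\beta<1$. In \eqref{2.4} we take $\chi_1=\cos\omega$ and $\chi_2=\sin\omega$, where $\omega=0$ for $r\leqslant\beta$, $\omega=\pi/2$ for $r\geqslant1$, and $\omega$ is linear in $\ln r$ in between. Let $A:=\{\beta<r<1\}$. Since $h\geqslant(4r^2)^{-1}$ for $r\leqslant1$, inequality \eqref{1.3} gives
\begin{equation*}
q[\chi_2u]\geqslant\int_A\frac{|\chi_2u|^2}{4r^2}\,dx.
\end{equation*}
The lowest Dirichlet eigenvalue of $B_1$ exceeds $1/2$, and every circle $r=\mathrm{const}>\beta$ meets $S_\beta$. Using the Poincar\'e inequality on these circles, we get
\begin{equation*}
q[\chi_1u]\geqslant\frac12\int|\nabla(\chi_1u)|^2\,dx\geqslant\int_A\frac{|\chi_1u|^2}{8r^2}\,dx.
\end{equation*}
Hence
\begin{equation*}
q[u]\geqslant\Big(\frac18-\frac{\pi^2}{4\ln^2\beta}\Big)\int_A\frac{|u|^2}{r^2}\,dx,
\end{equation*}
and this is nonnegative for small $\beta$.
\end{proof}

\section{Flux along the spiral: absence and simplicity of eigenvalues}

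Here we complete the proofs of Theorems~\ref{th1} and~\ref{th2}. For real $\lambda$ we define
\begin{align*}
j^r&:=|v_r|^2-(1+r^{-2})|v_p|^2+\Big(\lambda+\frac1{4r^2}\Big)|v|^2,\\
j^p&:=2(1+r^{-2})\Re(v_p\overline{v_r})-2|v_r|^2,
\end{align*}
and
\begin{equation*}
F(r):=\int_0^{2\pi}j^r\,dp,\qquad P(r):=\int_0^{2\pi}\Big(|v_p|^2-\frac14|v|^2\Big)dp .
\end{equation*}
We call $F$ the flux. Let $f(r,\theta):=r^{1/2}u$ denote the function $v$ written in polar coordinates. Then $v_r=f_r+f_\theta$ and $v_p=f_\theta$, so
\begin{equation}\label{3.1}
F(r)=\int_0^{2\pi}\Big(|f_r|^2+2\Re(f_r\overline{f_\theta})-\frac{|f_\theta|^2}{r^2}+\Big(\lambda+\frac1{4r^2}\Big)|f|^2\Big)d\theta .
\end{equation}
In particular,
\begin{equation}\label{3.2}
|F(r)|\leqslant C(1+r)E(r),\qquad
E(r):=r\int_0^{2\pi}\big(|\nabla u|^2+(1+r^{-2})|u|^2\big)\,d\theta .
\end{equation}

\begin{lemma}\label{lm3.1}
If $u$ is a solution of \eqref{1.1}, then $F'=2r^{-3}P$ for $r>0$, $r\neq\beta$. Moreover, $P\geqslant0$ for $r>\beta$.
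\end{lemma}

\begin{proof}
By \eqref{2.2}, the equation takes the form
\begin{equation*}
v_{rr}-2v_{rp}+(1+r^{-2})v_{pp}+\Big(\lambda+\frac1{4r^2}\Big)v=0.
\end{equation*}
Multiplying it by $2\overline{v_r}$ and taking the real part, we obtain
\begin{equation}\label{3.3}
\partial_rj^r+\partial_pj^p=2r^{-3}\Big(|v_p|^2-\frac14|v|^2\Big).
\end{equation}
For $r<\beta$ the function $j^p$ is periodic in $p$. For $r>\beta$ we have $v=v_r=0$ at $p=0$ and $p=2\pi$, so $j^p$ vanishes there. Integration of \eqref{3.3} over $p$ proves the first claim. The second is the Poincar\'e inequality on $(0,2\pi)$.
\end{proof}

\begin{proof}[Proof of Item 2 of Theorem~\ref{th1}]
Let $H_0u=\lambda u$. By \eqref{1.3} we may assume that $\lambda\geqslant1/4$. We put $G(r):=r^2(1+r^2)^{-1}F(r)$. From the definitions,
\begin{equation*}
F+(1+r^{-2})P=\int_0^{2\pi}\Big(|v_r|^2+\Big(\lambda-\frac14\Big)|v|^2\Big)dp .
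\end{equation*}
Hence Lemma~\ref{lm3.1} gives
\begin{equation*}
G'(r)=\frac{2r}{(1+r^2)^2}\int_0^{2\pi}\Big(|v_r|^2+\Big(\lambda-\frac14\Big)|v|^2\Big)dp\geqslant0,\qquad r>0.
\end{equation*}
By \eqref{1.3}, the function $E$ in \eqref{3.2} is integrable on $(0,\infty)$, and therefore so is $G(r)/r$. A monotone function with this property tends to zero at both ends of the half-line, so it vanishes identically. Thus $v_r\equiv0$. Since $v$ is square integrable on the half-strip, $v\equiv0$.
\end{proof}

From now on $\beta>0$. We write
\begin{equation*}
\tau(u):=\frac\pi2\sqrt{1+\beta^2}\,|\alpha(u)|^2 .
\end{equation*}
The one-sided limits $F(\beta\pm0)$ of the flux of a solution exist by Lemma~\ref{lm3.1}, because $P$ is locally integrable.

\begin{lemma}\label{lm3.2}
Every solution of \eqref{1.1} has the expansion \eqref{1.2}, and
\begin{equation}\label{3.4}
F(\beta-0)-F(\beta+0)=\tau(u).
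\end{equation}
If $\lambda\geqslant0$ and $u>0$ in $\Omega_\beta$, then $\alpha(u)>0$.
\end{lemma}

\begin{proof}
We identify the plane with $\mathbb{C}$ and put $\gamma(t):=te^{it}$. Since $\gamma'(\beta)\neq0$, the map $z=\gamma(\beta+\xi^2)$ takes a small half-disc $|\xi|<\delta$, $\Im\xi>0$, conformally onto a neighbourhood of the tip cut along $S_\beta$. The function $U(\xi):=u(z)$ has a finite Dirichlet integral, vanishes on the diameter, and solves $-\Delta U=\lambda|dz/d\xi|^2U$. It is therefore smooth up to the diameter, and
\begin{equation*}
U=c\Im\xi+O(|\xi|^2),\qquad\nabla U=c\nabla\Im\xi+O(|\xi|).
\end{equation*}
If $\lambda\geqslant0$ and $U>0$, then $c>0$ by Hopf's lemma. We have $\xi=|\gamma'(\beta)|^{-1/2}\rho^{1/2}e^{i\vartheta/2}(1+O(\rho))$. This gives \eqref{1.2} with $\alpha=c|\gamma'(\beta)|^{-1/2}$, and also
\begin{equation*}
\nabla u=\alpha\nabla\Big(\rho^{1/2}\sin\frac\vartheta2\Big)+O(1).
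\end{equation*}

Near the tip, $(j^r,j^p)$ coincides up to bounded terms with the vector field
\begin{equation*}
2\Re(\overline{Xu}\,\nabla u)-|\nabla u|^2X,
\end{equation*}
written in the coordinates $(r,p)$ and multiplied by the Jacobian $r$. At the tip, $X$ has length $\sqrt{1+\beta^2}$ and points in the direction $\vartheta=0$. The derivative of $\rho^{1/2}\sin\frac\vartheta2$ in this direction is $-\frac12\rho^{-1/2}\sin\frac\vartheta2$. So the outward flux of the field through the circle $\rho=\delta$ tends, as $\delta\to0$, to
\begin{equation*}
\sqrt{1+\beta^2}\,|\alpha|^2\int_0^{2\pi}\Big(-\frac12\sin^2\frac\vartheta2-\frac14\cos\vartheta\Big)d\vartheta=-\tau(u).
\end{equation*}
We integrate \eqref{3.3} over an annulus $r_1<r<r_2$ containing the tip, with the disc $\rho<\delta$ removed, and let $\delta\to0$. The sides of $S_\beta$ do not contribute, and we obtain
\begin{equation*}
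F(r_2)-F(r_1)=2\int_{r_1}^{r_2}r^{-3}P\,dr-\tau(u).
\end{equation*}
This implies \eqref{3.4}.
\end{proof}

\begin{lemma}\label{lm3.3}
If $\lambda>0$ and $u$ is a nontrivial solution of \eqref{1.1}, then $F(\beta-0)>0$.
\end{lemma}

\begin{proof}
In the cavity we have
\begin{equation*}
f=\sum_{n\in\mathbb{Z}}c_nV_n(r)e^{in\theta},\qquad V_n(r):=r^{1/2}J_{|n|}(\sqrt\lambda\,r),
\end{equation*}
where $J_n$ are the Bessel functions. Some $c_n$ is nonzero, because $u$ is real analytic and $\Omega_\beta$ is connected. Since the $V_n$ are real, the mixed term in \eqref{3.1} integrates to zero. Hence for $r<\beta$,
\begin{equation*}
F=2\pi\sum_{n\in\mathbb{Z}}|c_n|^2e_n,\qquad
e_n:=(V_n')^2+\Big(\lambda-\frac{n^2-1/4}{r^2}\Big)V_n^2 .
\end{equation*}
The function $e_0$ is positive, as $V_0$ and $V_0'$ have no common zero. For $n\neq0$ we have $e_n=O(r^{2|n|-1})$ as $r\to0$, and Bessel's equation gives
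\begin{equation*}
e_n'=2\big(n^2-\tfrac14\big)r^{-3}V_n^2\geqslant0.
\end{equation*}
So all the $e_n$ are positive on $(0,\infty)$. Therefore $F(\beta-0)\geqslant2\pi|c_n|^2e_n(\beta)$ for every $n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Item 1 of Theorem~\ref{th2}]
Let $u$ be an eigenfunction of $H_\beta$. Its eigenvalue is positive. By Lemma~\ref{lm3.1} the flux is nondecreasing on $(\beta,\infty)$, and by \eqref{3.2} the function $F(r)/r$ is integrable there. Hence $F(r)\to0$ as $r\to\infty$, and $F(\beta+0)\leqslant0$. Lemmas~\ref{lm3.2} and~\ref{lm3.3} now give
\begin{equation*}
\tau(u)=F(\beta-0)-F(\beta+0)>0.
\end{equation*}
Thus the linear functional $\alpha$ is injective on each eigenspace, so each eigenspace is one-dimensional.
\end{proof}

To vary $\beta$, we fix a real function $\chi\in C_0^\infty(0,R)$ equal to one near $\beta$, where $R>\beta$. For small $\e$ and $u\in H_0^1(\Omega_{\beta+\e})$ we define $\widetilde u$ by
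\begin{equation*}
\widetilde v(r,p):=v(r+\e\chi(r),p).
\end{equation*}
The map $u\mapsto\widetilde u$ is an isomorphism of $H_0^1(\Omega_{\beta+\e})$ onto $H_0^1(\Omega_\beta)$. It does not change $u$ outside $B_R$. We also introduce the quadratic form
\begin{equation*}
b_\lambda[u]:=-\int_0^\infty\big(\chi'F+2\chi r^{-3}P\big)\,dr,
\end{equation*}
which is bounded on $H^1(B_R)$ and depends continuously on $\lambda$.

\begin{lemma}\label{lm3.4}
Uniformly for bounded $\lambda$,
\begin{equation}\label{3.5}
q_\lambda[u]=q_\lambda[\widetilde u]+\e b_\lambda[\widetilde u]+O(\e^2)\|\widetilde u\|^2_{H^1(B_R)}.
\end{equation}
If $u$ is a solution of \eqref{1.1}, then $b_\lambda[u]=-\tau(u)$.
\end{lemma}

\begin{proof}
Take an annulus containing the support of $\chi$ in its interior. Up to boundary terms, which are the same for $u$ and $\widetilde u$, its contribution to $q_\lambda[u]$ is
\begin{equation*}
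\iint\Big(|v_r-v_p|^2+r^{-2}\big(|v_p|^2-\tfrac14|v|^2\big)-\lambda|v|^2\Big)dr\,dp.
\end{equation*}
After the substitution $s=r+\e\chi(r)$ for the radial variable, the integrand becomes
\begin{equation*}
\frac{|\widetilde v_r|^2}{1+\e\chi'}-2\Re(\widetilde v_r\overline{\widetilde v_p})
+(1+\e\chi')\Big((1+s^{-2})|\widetilde v_p|^2-\Big(\lambda+\frac1{4s^2}\Big)|\widetilde v|^2\Big).
\end{equation*}
Expanding in $\e$ gives \eqref{3.5}. For a solution, $\chi'F+2\chi r^{-3}P=(\chi F)'$ on either side of $r=\beta$. So the second claim follows from \eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Item 2 of Theorem~\ref{th2}]
Finiteness was shown in Lemma~\ref{lm2.2}. When expressed through $\widetilde u$, the forms $\int|\nabla u|^2dx$ and $\int|u|^2dx$ on $H_0^1(\Omega_{\beta+\e})$ have a fixed domain and depend analytically on $\e$. A simple isolated eigenvalue $\lambda(\e)$ and the transformed eigenfunction $\widetilde u_\e$ are therefore analytic in $\e$ \cite[Ch.~VII]{K2}. We differentiate the equality $q_{\lambda(\e)}[u_\e]=0$ at $\e=0$, using \eqref{3.5} and the eigenvalue equation. This gives $\lambda'=b_\lambda[u]=-\tau(u)$, which is \eqref{1.4}.
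\end{proof}

\begin{remark}
The same arguments apply to the spiral with $N$ arms, $p\in\frac{2\pi}N\mathbb{Z}$, $r\geqslant\beta$. By \eqref{2.2}, the function $r^{-1/2}|\sin(Np/2)|$ solves $-\Delta\varphi=\big(\frac{N^2}4+\frac{N^2-1}{4r^2}\big)\varphi$ between the arms. For $\beta=0$ this gives \eqref{1.3} with $1/4$ replaced by $N^2/4$ and $h$ replaced by $h+(N^2-1)/(4r^2)$. The flux is treated as before, and its jump at $r=\beta$ is a sum over the $N$ tips. So there are no eigenvalues for $\beta=0$, and every eigenvalue has multiplicity at most $N$ for $\beta>0$.
\end{remark}

\section{Emergence of the first eigenvalue}

This section contains the proof of Theorem~\ref{th3}. We let $\beta=\beta_1+\e$ with $\e\to+0$, write $\lambda_1(\beta)=\frac14-\kappa^2$ with $\kappa>0$, and denote the positive eigenfunction by $u_\e$. We fix $R>\beta_1+1$ and use Lemma~\ref{lm3.4} at the point $\beta_1$. We normalize $u_\e$ by $\|u_\e\|_{L^2(B_{R+1})}=1$.

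\begin{lemma}\label{lm4.1}
We have $\kappa\to0$. Every sequence $\e\to+0$ has a subsequence along which $\widetilde u_\e$ converges, in $H^1(B_L)$ for all $L$, to a positive solution $\phi$ of \eqref{1.1} with $\beta=\beta_1$ and $\lambda=1/4$.
\end{lemma}

\begin{proof}
Since $q[u_\e]<0$, Lemma~\ref{lm2.2} shows that $u_\e$ and $\widetilde u_\e$ are bounded in each space $H^1(B_L)$. In particular, $\|\widetilde u_\e-u_\e\|_{L^2}=O(\e)$. By \eqref{3.5},
\begin{equation*}
q[\widetilde u_\e]+\kappa^2\|\widetilde u_\e\|_{L^2}^2=O(\e).
\end{equation*}
Both terms on the left are nonnegative. So $\kappa\to0$ and $q[\widetilde u_\e]\to0$.

Along a subsequence, $\widetilde u_\e$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit $\phi$ is a nontrivial nonnegative solution, and it is positive by the strong maximum principle. For $\zeta\in C_0^\infty(\mathbb{R}^2)$ with $0\leqslant\zeta\leqslant1$, identity \eqref{2.1} with $\varphi=\phi$ gives
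\begin{equation*}
q[\zeta(\widetilde u_\e-\phi)]\leqslant2q[\widetilde u_\e]+2\int|\nabla\zeta|^2|\widetilde u_\e-\phi|^2\,dx\to0.
\end{equation*}
Hence the convergence is strong in $H^1_{\rm loc}$.
\end{proof}

We work along such a subsequence. By elliptic regularity, $u_\e\to\phi$ in $C^1$ up to either side of the spiral on bounded subsets of $\{r>R+1\}$. The function $\psi$ vanishes on the spiral exactly to first order. So on such sets $u_\e/\psi\to\phi/\psi$ uniformly, and by Hopf's lemma $\phi/\psi$ is bounded away from zero there.

The function $r+p$ is a branch of the polar angle in $\Omega_0$. For $T>R+1+2\pi$ we put
\begin{equation*}
D_T:=\{r+p>T\}\cap\Omega_0,\qquad\Sigma_T:=\{r+p=T\}\cap\Omega_0 .
\end{equation*}
The set $\Sigma_T$ is a radial segment of length $2\pi$ across the channel. Let $m(T)$ and $M(T)$ be the infimum and the supremum of $\phi/\psi$ on $\Sigma_T$. We also fix cut-off functions $\zeta_n:=\zeta(r/n)$, where $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. They satisfy
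\begin{equation}\label{4.1}
\int|\nabla\zeta_n|^2\psi^2\,dx=O(n^{-1}).
\end{equation}

\begin{lemma}\label{lm4.2}
In $D_T$ we have $m(T)\psi\leqslant\phi\leqslant M(T)\psi$. As $T\to\infty$, the functions $m(T)$ and $M(T)$ tend to the same positive limit.
\end{lemma}

\begin{proof}
We need a comparison principle. Let $g$ be smooth up to the boundary of $D_T$ and vanish on the spiral. Assume that $(-\Delta-\frac14)g\leqslant0$ in $D_T$, that $g\leqslant0$ on $\Sigma_T$, and that $g_+$ is majorized by a multiple of $\psi$ or by an $L^2$ function. We extend $g_+$ by zero outside $D_T$. Then $\zeta_ng_+\in H_0^1(\Omega_0)$. Testing the differential inequality with $\zeta_n^2g_+$ and using \eqref{4.1}, we get
\begin{equation*}
q[\zeta_ng_+]\leqslant\int|\nabla\zeta_n|^2g_+^2\,dx\to0.
\end{equation*}
By \eqref{1.3} it follows that $g\leqslant0$ in $D_T$.

We apply this to $g=u_\e-\psi\sup_{\Sigma_T}(u_\e/\psi)$ and let $\e\to0$, which gives $\phi\leqslant M(T)\psi$. Applying it to $g=m(T)\psi-\phi$ gives the lower bound. Consequently $m$ is positive and nondecreasing, and $M$ is nonincreasing.

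The functions $\phi-m(T)\psi$ and $\psi$ are nonnegative solutions in $D_T$ vanishing on the walls. By the boundary Harnack principle \cite{A}, the supremum of their ratio on $\Sigma_{T+1}$ is at most $C$ times its infimum. The constant $C$ is independent of $T$, because pieces of the channel of fixed length converge smoothly to a piece of a straight strip as $T\to\infty$. Thus
\begin{equation*}
M(T+1)-m(T)\leqslant C\big(m(T+1)-m(T)\big)\to0. \qedhere
\end{equation*}
\end{proof}

We multiply $\phi$ and all the $u_\e$ by the same constant, so that the limit in Lemma~\ref{lm4.2} equals one.

\begin{proof}[Proof of Item 1 of Theorem~\ref{th3}]
For $\beta=\beta_1$ we have just constructed the required solution, and $\alpha(\phi)>0$ by Lemma~\ref{lm3.2}. Conversely, let $\phi'$ be such a solution for some $\beta'>0$. By Lemma~\ref{lm2.1} we have $q\geqslant0$ on $H_0^1(\Omega_{\beta'})$, so $\beta'\leqslant\beta_1$. Then $\zeta_n\phi'\in H_0^1(\Omega_{\beta_1})$. Using \eqref{2.1} first with $\varphi=\phi$ and then with $\varphi=\phi'$, we find
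\begin{equation*}
\int\phi^2|\nabla(\zeta_n\phi'/\phi)|^2\,dx=q[\zeta_n\phi']=\int|\nabla\zeta_n|^2(\phi')^2\,dx.
\end{equation*}
The right-hand side tends to zero by \eqref{4.1}. Hence $\phi'/\phi$ is constant, and so $\phi'=\phi$. Since $\phi$ is positive in $\Omega_{\beta_1}$ and $\phi'$ vanishes on $S_{\beta'}$, we get $\beta'=\beta_1$.
\end{proof}

The behaviour of $\kappa$ is governed by the one-dimensional problem
\begin{equation*}
I:=\inf\Big\{\int_0^\infty\big(t^{-2}(W')^2+W^2\big)dt:\ W(0)=1\Big\}.
\end{equation*}
Its Euler--Lagrange equation is $(t^{-2}W')'=W$. The minimizer is
\begin{equation*}
W_0(t)=\frac{2^{1/4}}{\Gamma(3/4)}\,s^{3/4}K_{3/4}(s),\qquad s=\frac{t^2}2,
\end{equation*}
where $K_\nu$ is the Macdonald function. Since $(s^{3/4}K_{3/4})'=-s^{3/4}K_{1/4}$, we obtain
\begin{equation}\label{4.2}
I=-\lim_{t\to0}t^{-2}W_0'(t)=\frac{\Gamma(1/4)}{2\Gamma(3/4)}.
\end{equation}
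For $k>0$ and $\phi g\in H_0^1(\Omega_{\beta_1})$, identity \eqref{2.1} gives
\begin{equation*}
q_{1/4-k^2}[\phi g]=\mathcal{D}_k[g]:=\int\phi^2\big(|\nabla g|^2+k^2|g|^2\big)\,dx .
\end{equation*}

\begin{lemma}\label{lm4.3}
The form $\mathcal{D}_k$ obeys the following bounds.
\begin{enumerate}
\item Let $\delta>0$. For all sufficiently small $k$ there is a function $g$, equal to one on $B_R$, such that $\phi g\in H_0^1(\Omega_{\beta_1})$ and $\mathcal{D}_k[g]\leqslant(1+\delta)\pi Ik^{3/2}$.
\item As $\e\to0$, we have $\mathcal{D}_\kappa[\widetilde u_\e/\phi]\geqslant(1-o(1))\pi I\kappa^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a compactly supported Lipschitz function on $[0,\infty)$ with $W(0)=1$, whose energy $I'$ is close to $I$. We put $g=W(\sqrt k\,(r+p-T))$ in $D_T$ and $g=1$ elsewhere. Then $\phi g\in H_0^1(\Omega_{\beta_1})$. In $D_T$ we have
\begin{equation*}
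|\nabla(r+p)|=r^{-1}\leqslant(r+p-T)^{-1},\qquad\psi^2dx=\sin^2\tfrac p2\,dr\,dp.
\end{equation*}
Since $\int_0^{2\pi}\sin^2\frac p2\,dp=\pi$, Lemma~\ref{lm4.2} gives
\begin{equation*}
\mathcal{D}_k[g]\leqslant\pi M(T)^2I'k^{3/2}+k^2\int_{\Omega_{\beta_1}\setminus D_T}\phi^2\,dx .
\end{equation*}
Taking first $T$ large and then $k$ small proves Item~1.

Now let $g=\widetilde u_\e/\phi$. We retain only the derivative along $X$ and the region $r>T$, which lies in $D_T$ up to a null set. This gives
\begin{equation*}
\mathcal{D}_\kappa[g]\geqslant m(T)^2\int_0^{2\pi}\sin^2\frac p2\int_T^\infty\Big(\frac{(Xg)^2}{1+r^2}+\kappa^2g^2\Big)dr\,dp .
\end{equation*}
In the inner integral we use $1+r^2\leqslant(1+T^{-2})r^2$ and substitute $t=\sqrt\kappa\,r$. We then extend the function by the constant $g(T,p)$ to $0<t<T\sqrt\kappa$ and apply the definition of $I$. It follows that the inner integral is at least
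\begin{equation*}
(1+T^{-2})^{-1}\big(I-T\sqrt\kappa\big)\kappa^{3/2}g(T,p)^2 .
\end{equation*}
For fixed $T$ we have $g(T,p)\to1$ uniformly in $p$. Letting first $\e\to0$ and then $T\to\infty$ proves Item~2.
\end{proof}

\begin{proof}[Proof of Item 2 of Theorem~\ref{th3}]
Put $\tau:=\tau(\phi)>0$. By Lemmas~\ref{lm3.4} and~\ref{lm4.1}, we have $b_{\lambda_1}[\widetilde u_\e]\to b_{1/4}[\phi]=-\tau$. Applying \eqref{3.5} to the eigenfunction, we get
\begin{equation*}
0=\mathcal{D}_\kappa[\widetilde u_\e/\phi]-\e\tau+o(\e).
\end{equation*}
By Item~2 of Lemma~\ref{lm4.3}, this gives $\pi I\kappa^{3/2}\leqslant(1+o(1))\e\tau$.

For the opposite bound we fix $\delta\in(0,1)$ and define $k$ by $\pi Ik^{3/2}=(1-\delta)\e\tau$. We take $g$ from Item~1 of Lemma~\ref{lm4.3} and let $u\in H_0^1(\Omega_\beta)$ be the function with $\widetilde u=\phi g$. Since $g=1$ on $B_R$, formula \eqref{3.5} gives
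\begin{equation*}
q_{1/4-k^2}[u]=\mathcal{D}_k[g]-\e\tau+o(\e)\leqslant-\delta^2\e\tau+o(\e)<0
\end{equation*}
for small $\e$. By the variational principle, $\kappa>k$.

As $\delta$ is arbitrary, $\kappa^{3/2}/\e\to\tau/(\pi I)$ along the chosen subsequence. By \eqref{4.2} this limit equals $\mu$. It does not depend on the subsequence, because $\phi$ is unique. This proves \eqref{1.5} and completes the proof of Theorem~\ref{th3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ES} P.~Exner, P.~\v Seba. Bound states in curved quantum waveguides. J. Math. Phys. 30 (1989), 2574--2580.

\bibitem{GJ} J.~Goldstone, R.L.~Jaffe. Bound states in twisting tubes. Phys. Rev. B 45 (1992), 14100--14107.

\bibitem{DE} P.~Duclos, P.~Exner. Curvature-induced bound states in quantum waveguides in two and three dimensions. Rev. Math. Phys. 7 (1995), 73--102.

\bibitem{S} K.M.~Schmidt. Oscillation of the perturbed Hill equation and the lower spectrum of radially periodic Schr\"odinger operators in the plane. Proc. Amer. Math. Soc. 127 (1999), 2367--2374.

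\bibitem{EF} P.~Exner, M.~Fraas. Interlaced dense point and absolutely continuous spectra for Hamiltonians with concentric-shell singular interactions. arXiv:0801.4306.

\bibitem{ET} P.~Exner, M.~Tater. Spectral properties of spiral-shaped quantum waveguides. J. Phys. A 53 (2020), 505303; arXiv:2009.02730.

\bibitem{BE} D.~Barseghyan, P.~Exner. Spectral estimates for the Dirichlet Laplacian on spiral-shaped regions. J. Spectr. Theory 13 (2023), 243--261.

\bibitem{M} C.S.~Morawetz. Time decay for the nonlinear Klein--Gordon equation. Proc. Roy. Soc. London A 306 (1968), 291--296.

\bibitem{K1} T.~Kato. Growth properties of solutions of the reduced wave equation with a variable coefficient. Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{B} D.I.~Borisov. Discrete spectrum of a pair of nonsymmetric waveguides coupled by a window. arXiv:math-ph/0512066.

\bibitem{I} A.M.~Il'in. Matching of Asymptotic Expansions of Solutions of Boundary Value Problems. Amer. Math. Soc., Providence, RI, 1992.

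\bibitem{K2} T.~Kato. Perturbation Theory for Linear Operators. Springer, Berlin, 1966.

\bibitem{A} A.~Ancona. Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien. Ann. Inst. Fourier 28, no.~4 (1978), 169--213.

\end{thebibliography}
\end{document}
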